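\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\NS}{\mathit{NS}}

\title[Real plane sextics with smooth real part]
{Real plane sextics with smooth real part:\\
a short proof of the deformation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Degtyarev and I.~Itenberg showed that the real homological type is a
complete equisingular deformation invariant of simple real plane sextics
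without real singular points. We give a short proof of this theorem that
treats all singularities at once. The change of marking that brings two
periods together is found in a single step, from the simply transitive
action of a reflection group on its chambers. No analysis of Dynkin diagrams
and no discriminant forms are needed.
\end{abstract}

\maketitle

\section{Introduction}

A curve $C$ in the complex projective plane $\PP^2$ is \emph{real} if it is
invariant under the complex conjugation; its \emph{real part} is
$C_\R:=C\cap\R\PP^2$. A reduced sextic is \emph{simple} if all its singular
points, real or not, are of type $\bA$, $\mathbf D$, or~$\mathbf E$. By an
\emph{equisingular equivariant deformation}, or just a \emph{deformation},
we mean a path in the space of real simple sextics along which the number of
singular points of each type is constant. The basic deformation invariant of
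a sextic is its \emph{real homological type} (see \S\ref{s.types}), which is
read off from the $K3$-surface covering the plane and ramified at the curve.

For smooth sextics, V.~Nikulin~\cite{Nikulin} proved that this invariant is
complete. The periods of such curves fill the chambers of a reflection
group~$W$, and the elements of~$W$, which permute the chambers transitively,
merely change the marking. For singular curves, a reflection need not respect
the exceptional divisors. Indeed, I.~Itenberg~\cite{Itenberg} found that one
real node is enough for the statement to fail, and the general classification
problem remains open (see the discussion in~\cite{Aktas}). On the other hand,
J.~Josi~\cite{Josi} extended Nikulin's theorem to irreducible nodal sextics
without real nodes, and A.~Degtyarev and I.~Itenberg~\cite{DI} extended it to
all simple sextics without real singular points.

The proof in \cite[\S3.1]{DI}, the only one known to us in this generality,
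crosses the walls of the equisingular period space one at a time
(\emph{cf.}~\cite{Josi} and, for finite group actions,~\cite{DIK:finite}).
The root defining a wall is attached to the Dynkin diagram of the
singularities, and the graphs that can appear are found by excluding affine
subdiagrams. An automorphism exchanging the two sides of the wall is then
written down, depending on the graph and on the eigenvalue of the root.
Finally, a computation in a discriminant group shows that it extends to the
whole lattice. The purpose of this paper is to show that all these steps can
be dispensed with.

\subsection{Principal results}\label{s.results}
We give a new proof of the following theorem; see~\S\ref{s.proof}.

\begin{theorem}[{Degtyarev--Itenberg \cite[Theorem 1.3]{DI}}]\label{th.main}
Let $C_1$ and $C_2$ be real simple sextics, neither of which has a real
singular point. An equisingular equivariant deformation from $C_1$ to $C_2$
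exists if and only if the two curves have isomorphic real homological types.
\end{theorem}

The idea is to keep the group~$W$ of the \emph{smooth} problem, although most
of its elements do not respect the singularities. Since no singular point is
real, the periods of $C_1$ and~$C_2$ lie off the mirrors of~$W$. Hence, a
\emph{unique} element $w\in W$ moves the first period to the chamber of the
second. By uniqueness, $w$ commutes with every symmetry fixing both periods,
and this forces $w$ to preserve the root system of the singularities
(Lemma~\ref{lem.key}). Inside a chamber, no wall is left to cross, because
all root systems occurring there have even rank (Lemma~\ref{lem.connected}).

In~\cite{DI}, Theorem~\ref{th.main} is applied to sextics with empty real
part: a computer-aided enumeration of their homological types results in
$169$ families. That application needs only the statement of the theorem,
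and we neither repeat nor simplify the enumeration.

\subsection{Contents of the paper}
In \S\ref{S.periods} we fix the notation and recall the passage from sextics
to their periods. This material is standard and is equally needed
in~\cite{DI}; for completeness, we derive it from the basic theorems on
$K3$-surfaces. The new argument occupies \S\ref{S.deformations}. In
Appendix~\ref{S.example}, which is not used in the proof, we show what this
argument does at the walls found in~\cite{DI}.

\subsection{Acknowledgement of sources}
The period construction follows \cite{Nikulin,DIK,Degtyarev,Josi,DI}, and the
use of the group~$W$ and its chambers is due to Nikulin.
Lemma~\ref{lem.roots} is folklore. The principle that a symmetry preserving
two chambers commutes with the element relating them is classical in the
study of automorphisms of Weyl groups, \emph{cf.}~\cite{Steinberg}. Our
contribution is the observation that this principle and a parity count
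replace the analysis of the walls.

\section{Homological types and periods}\label{S.periods}

In this section, we reduce Theorem~\ref{th.main} to a question about a subset
$\Omega$ of a convex cone. A \emph{root} in a lattice is a vector $v$ of
square~$-2$; it defines the reflection $r_v\colon x\mapsto x+(x\cdot v)v$.

\subsection{Real homological types}\label{s.types}
Let $C$ be a simple sextic, and let $\pi\colon X_C\to\PP^2$ be the minimal
resolution of the double plane ramified at~$C$. Then $X_C$ is a $K3$-surface,
and $H_2(X_C)=H^2(X_C)$ is an even unimodular lattice of signature $(3,19)$.
We denote by
\begin{itemize}
\item $h_C$ the class of the pull-back of a line, so that $h_C^2=2$,
\item $\Delta_C$ the set of classes of the irreducible curves contracted
by~$\pi$, and
\item $R_C$ the set of roots of $\NS(X_C)$ orthogonal to~$h_C$.
\end{itemize}
By the Riemann--Roch theorem, $\Delta_C$ is a base of the finite root
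system~$R_C$. The irreducible components of $R_C$ correspond to the singular
points of~$C$ and have the same types.

If $C$ is real, the conjugation has two lifts to anti-holomorphic involutions
of~$X_C$. For either lift~$\sigma$, there is a holomorphic $2$-form
$\omega\ne0$ such that
\begin{equation}\label{eq.sigma}
\sigma_*(h_C)=-h_C,\qquad \sigma_*(\Delta_C)=-\Delta_C,\qquad
\sigma_*(\omega)=\bar\omega.
\end{equation}
Assume that $C$ has no real singular points. Then the fixed point sets of the
two lifts cover the two halves of $\R\PP^2$ bounded by~$C_\R$, and we let
$\sigma^+$ be the lift corresponding to the orientable (possibly empty) half.
The \emph{real homological type} of~$C$ is the isomorphism class of
\[
\bigl(H_2(X_C),\,h_C,\,R_C,\,\sigma^+_*\bigr).
\]
In~\cite{DI}, the place of $R_C$ is taken by the primitive hull $\tilde S_h$
of $\Z h_C+\Z R_C$. The definitions are equivalent, since $R_C$ is the set of
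roots of $\tilde S_h$ orthogonal to~$h_C$.

\subsection{Facts on $K3$-surfaces}\label{s.K3}
We use the following classical theorems; see~\cite{Huybrechts} for a textbook
account.
\begin{enumerate}
\item[(K1)] \emph{Surjectivity of the period map}~\cite{Kulikov}.
Let $\bL$ be an even unimodular lattice of signature $(3,19)$, and let
$\omega\in\bL\otimes\CC$ satisfy $\omega^2=0$, $\omega\cdot\bar\omega>0$.
Then there is a $K3$-surface $X$ and an identification $H_2(X)=\bL$ such that
$H^{2,0}(X)=\CC\omega$. A given class $h\in\NS(X)$ with $h^2>0$ can be made
nef by composing this identification with $\pm1$ and reflections in roots of
$\NS(X)$.
\item[(K2)] \emph{Double planes}~\cite{Mayer,Saint-Donat}.
Let $h\in\NS(X)$ be nef, $h^2=2$. The system $|h|$ is base point free if and
only if no class $u\in\NS(X)$ has $u^2=0$ and $u\cdot h=1$. In this case,
$(X,h)\cong(X_C,h_C)$ for a simple sextic~$C$, and $\pi$ is the map defined
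by~$|h|$.
\item[(K3)] \emph{Global Torelli theorem}~\cite{PSS}.
An isometry $H_2(X)\to H_2(X')$ that respects $H^{2,0}$ and takes an ample
class to an ample class is induced by a unique isomorphism $X\to X'$.
\item[(K4)] \emph{Local Torelli theorem}~\cite[Chapter~6]{Huybrechts}.
A $K3$-surface has a universal local deformation, and the period map
identifies its base with an open subset of the quadric $\{\omega^2=0\}$.
\end{enumerate}
The ampleness condition in (K3) holds for any isometry
$H_2(X_C)\to H_2(X_{C'})$ taking $h_C$ to~$h_{C'}$ and $\Delta_C$
to~$\Delta_{C'}$. Indeed, if $k\in\Z\Delta_C$ is positive on~$\Delta_C$, then
$nh_C+k$ and its image are ample for $n\gg0$.

\subsection{Real periods}\label{s.periods}
For the rest of the paper, fix a real simple sextic $C_0$ without real
singular points. Denote its real homological type by $(\bL,h,R,\theta)$ and
put $\Delta:=\Delta_{C_0}$. The involution $\theta$ permutes the components
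of~$R$ as the conjugation permutes the singular points. Therefore,
\begin{equation}\label{eq.free}
\text{$\theta$ preserves no irreducible component of $R$.}
\end{equation}
From now on, \emph{all roots are taken in the lattice $h^\perp\subset\bL$.}

The space $V:=h^\perp\otimes\R$ has signature $(2,19)$. By~\eqref{eq.sigma},
each of the $(\pm1)$-eigenspaces $V_\pm\subset V$ of~$\theta$ has exactly one
positive square. Choose a connected component $\cC_\pm$ of the cone
$\{x\in V_\pm\mid x^2>0\}$ and consider the open convex set
\[
\cC:=\{x=x_++x_-\mid x_\pm\in\cC_\pm\}\subset V.
\]
For $x\in\cC$, let
\[
\omega_x:=\frac{x_+}{\sqrt{x_+^2}}+i\,\frac{x_-}{\sqrt{x_-^2}},\qquad
R_x:=\{\text{roots $v$}\mid v\cdot x=\theta(v)\cdot x=0\}.
\]
Equivalently, $R_x$ consists of the roots orthogonal to both $x_+$ and~$x_-$.
It is a finite $\theta$-invariant root system. Moreover,
\begin{equation}\label{eq.finite}
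\text{$\textstyle\bigcup_{x\in K}R_x$ is finite for each compact set
$K\subset\cC$,}
\end{equation}
since the quadratic form $v\mapsto2|v\cdot\omega_x|^2-v^2$ on~$V$ is positive
definite, depends continuously on~$x$, and equals~$2$ on~$R_x$. The
\emph{period space} is
\[
\Omega:=\{x\in\cC\mid R_x=R\}.
\]

A \emph{marking} of a real simple sextic~$C$ is an isometry
$\psi\colon H_2(X_C)\to\bL$ such that $\psi(h_C)=h$, $\psi(R_C)=R$, and
$\psi\sigma_*=\theta\psi$ for one of the two lifts~$\sigma$. A point
$x\in\cC$ is a \emph{period} of $(C,\psi)$ if $\psi(H^{2,0})=\CC\omega_x$;
such a point lies in~$\Omega$.

Every sextic of real homological type $(\bL,h,R,\theta)$ has a marking with a
period. To see this, take any marking and the form $\omega$
of~\eqref{eq.sigma}, and put $x_+:=\psi(\operatorname{Re}\omega)$ and
$x_-:=\psi(\operatorname{Im}\omega)$. Replacing $\omega$ with $-\omega$
changes the signs of both vectors, whereas replacing $\psi$ with
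$-\theta\psi$ changes the sign of $x_+$ only. Thus, we can arrange that
$x_\pm\in\cC_\pm$.

\begin{proposition}[\emph{cf.}~\cite{Nikulin,Josi,DI}]\label{prop.periods}
Marked real sextics whose periods lie in the same connected component
of~$\Omega$ are deformation equivalent.
\end{proposition}

\begin{proof}
We show that each point $x\in\Omega$ determines exactly one deformation
class, and that this class is a locally constant function of~$x$.

\emph{Existence.} By (K1), there is a $K3$-surface $X$ with $H_2(X)=\bL$,
$H^{2,0}=\CC\omega_x$, and $h$ nef. If $u\in\NS(X)$ had $u^2=0$ and
$u\cdot h=1$, then $h-2u$ would belong to $R_x=R$. This would imply
$u\in\NS(X_{C_0})$, contradicting (K2). Hence, $X=X_C$ for a simple
sextic~$C$ with $R_C=R$. Applying an element of the Weyl group of~$R$, we can
assume that $\Delta_C=\Delta$.

The conjugate surface $\bar X$ has the $2$-form
$\bar\omega_x=\theta(\omega_x)$, polarization $-h=\theta(h)$, and exceptional
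classes $-\Delta=\theta(\Delta)$. By (K3), $\theta$ is induced by an
anti-holomorphic map $\sigma\colon X\to X$, and $\sigma^2=\mathrm{id}$ by the
uniqueness part. As $\sigma$ preserves~$|h|$, it descends to an
anti-holomorphic involution of~$\PP^2$ preserving~$C$, which is the standard
conjugation in suitable coordinates. Thus, $x$ is a period of a marked real
sextic.

\emph{Uniqueness.} Let $(C_j,\psi_j)$, $j=1,2$, have period~$x$.
By~\eqref{eq.free}, $R$ is an orthogonal union $R'\sqcup\theta(R')$. The
isometries $s\circ\theta s\theta$, with $s$ in the Weyl group of~$R'$, commute
with~$\theta$, fix $h$ and~$x$, and act transitively on the
$(-\theta)$-invariant bases of~$R$. Hence, we can assume that
$\psi_j(\Delta_{C_j})=\Delta$. By (K3), $\psi_2^{-1}\psi_1$ is then induced by
an isomorphism of the surfaces. Being unique, it commutes with the real
structures, and so it descends to an element of $\mathrm{PGL}_3(\R)$ taking
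$C_1$ to~$C_2$. Since this group is connected, the two curves are deformation
equivalent.

\emph{Local constancy.} Let $(C,\psi)$ have period~$x$. Using (K4), restrict
the universal deformation of $X_C$ to the periods orthogonal to $h$ and~$R$;
this is a family $\cX\to B$ over a smooth germ. By universality, $\sigma$
extends to an anti-holomorphic involution of~$\cX$ covering
$[\omega]\mapsto[\theta(\bar\omega)]$. The class $h$ extends to a line bundle
on~$\cX$. Its higher cohomology on $X_C$ vanishes, so its three sections
extend as well and have no common zeros. Thus, the fibers are double planes
ramified at a holomorphic family of simple sextics.

The fibers over the points $[\omega_y]$, with $y\in\Omega$ close to~$x$, are
$\sigma$-invariant. Choosing real coordinates in the corresponding planes
continuously in~$y$, we obtain a continuous family of marked real sextics
$C_y$ with periods~$y$. Their singularities are given by $R_y=R$.
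By~\eqref{eq.finite}, a neighbourhood of $x$ in~$\Omega$ is a ball in
$R^\perp\subset V$, and so all these curves are deformation equivalent
to~$C$.
\end{proof}

\section{Deformation classification}\label{S.deformations}

The space $\Omega$ is usually disconnected. We compare its components by means
of a reflection group that acts on the ambient cone~$\cC$ and does not depend
on~$R$.

\subsection{Real roots}\label{s.roots}
Call a root $v$ \emph{real} if $\theta(v)=\pm v$. An irreducible component
containing a real root is $\theta$-invariant; hence, by~\eqref{eq.free}, the
system $R$ has no real roots. The converse also holds.

\begin{lemma}\label{lem.roots}
Let $\Phi\subset h^\perp$ be a finite $\theta$-invariant root system without
real roots. Then $\theta$ preserves no irreducible component of~$\Phi$. In
particular, the rank of~$\Phi$ is even.
\end{lemma}

\begin{proof}
Suppose that $\theta$ preserves a component~$\Phi'$. No root $v\in\Phi'$
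satisfies $\theta(v)=-v$, so none is orthogonal to the $(+1)$-eigenspace
of~$\theta$ in~$\R\Phi'$. Therefore, a generic vector of this eigenspace lies
in an open Weyl chamber of~$\Phi'$. This chamber is $\theta$-invariant, and so
is its highest root (see \cite[Chapter~VI, \S1.8]{Bourbaki}). This root is
real, which is a contradiction.
\end{proof}

\subsection{Chambers}\label{s.chambers}
Let $W$ be the group generated by the reflections in \emph{all} real roots.
It fixes~$h$, commutes with~$\theta$, and preserves~$\cC$. A \emph{chamber}
is a connected component of the complement in~$\cC$ of the hyperplanes
$v^\perp$, where $v$ is a real root. Thus, a point $x\in\cC$ lies in a chamber
if and only if $R_x$ has no real roots. In particular, each point of $\Omega$
lies in a chamber.

We need one standard fact (see \cite[Chapter~5, \S1]{VS} or
\cite[Chapter~8, \S2]{Huybrechts}). In a lattice of signature $(1,n)$, the
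hyperplanes orthogonal to the roots cut a component of the positive cone into
open convex sets, and the group generated by the reflections in the roots
permutes these sets simply transitively. Apply this to the two eigenlattices
of~$\theta$ in~$h^\perp$. Since $W$ is the direct product of their reflection
groups, acting on $\cC\cong\cC_+\times\cC_-$ factor by factor, we conclude
that the chambers are open and convex and that
\begin{equation}\label{eq.simple}
\text{$W$ acts simply transitively on the set of chambers.}
\end{equation}

\begin{lemma}\label{lem.key}
Let $x,y\in\Omega$, let $P$ be the chamber containing~$y$, and let $w\in W$ be
the unique element such that $w(x)\in P$. Then $w(R)=R$.
\end{lemma}

\begin{proof}
Pick a root $e\in R$. By~\eqref{eq.free}, we have $e\cdot\theta(e)=0$, so that
\[
g:=r_e\,r_{\theta(e)}
\]
acts as $-1$ on the plane spanned by $e,\theta(e)$ and as $+1$ on its
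orthogonal complement. Thus, $g$ commutes with~$\theta$ and fixes $h$, $x$,
and~$y$. It follows that $g$ preserves $\cC$ and the set of real roots; hence,
it normalizes~$W$ and permutes the chambers. Since $g(y)=y$, we have $g(P)=P$.
Therefore,
\[
gwg^{-1}(x)=g(w(x))\in P,
\]
and the uniqueness of~$w$ gives $gwg^{-1}=w$. Consequently, $g$ fixes $w(x)$,
\emph{i.e.}, $w(x)$ is orthogonal to $e$ and~$\theta(e)$. This means that
$e\in R_{w(x)}=w(R_x)=w(R)$. We have proved that $R\subset w(R)$, and the two
sets have the same finite cardinality.
\end{proof}

\begin{lemma}\label{lem.connected}
If a chamber $P$ meets~$\Omega$, then $P\cap\Omega$ is connected.
\end{lemma}

\begin{proof}
The set $F:=P\cap R^\perp=\{z\in P\mid R_z\supset R\}$ is open and convex in
the vector space $R^\perp\subset V$. For a root $v\notin R$, let $E_v$ be the
linear span of $R$, $v$, and~$\theta(v)$. Then $P\cap\Omega$ is obtained
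from~$F$ by removing the subspaces~$E_v^\perp$, which are locally finite
in~$F$ by~\eqref{eq.finite}. It suffices to show that those meeting~$F$ have
codimension at least~$2$ in~$R^\perp$.

First, $E_v\ne\R R$, since any root in $\R R$ belongs to $R_x=R$ for
$x\in\Omega$. Now, let $z\in F\cap E_v^\perp$. The roots contained in $E_v$
span this space and form a $\theta$-invariant subsystem of~$R_z$. None of them
is real, as $z$ lies in a chamber. By Lemma~\ref{lem.roots}, both $\dim E_v$
and $\dim\R R$ are even, and so they differ by at least~$2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}
The necessity is standard. Along a deformation, the double planes admit a
simultaneous minimal resolution, and the halves of $\R\PP^2$ change by an
isotopy. Hence, the parallel transport in homology respects $h_C$, $R_C$,
and~$\sigma^+_*$.

For the sufficiency, let $C_1$ and $C_2$ both have type $(\bL,h,R,\theta)$.
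Choose markings $\psi_1,\psi_2$ with periods $x,y\in\Omega$, and let $P$ be
the chamber containing~$y$. By~\eqref{eq.simple}, there is $w\in W$ such that
$w(x)\in P$. By Lemma~\ref{lem.key}, the isometry $w\psi_1$ is again a marking
of~$C_1$, with period $w(x)\in P\cap\Omega$. By Lemma~\ref{lem.connected}, the
points $w(x)$ and~$y$ lie in the same component of~$\Omega$, and
Proposition~\ref{prop.periods} provides the required deformation.
\qed

\begin{remark}
If a sextic has a real singular point, then its root system contains a real
root by Lemma~\ref{lem.roots}. Its periods lie on a mirror of~$W$, and the
uniqueness used in Lemma~\ref{lem.key} is lost. This is why the argument does
not apply to the curves of~\cite{Itenberg}.
\end{remark}

\appendix

\section{An example}\label{S.example}

The walls that require work in \cite[\S3.1]{DI} are those where two conjugate
components $\bA_n$ of~$R$, $n\ge1$, merge into $\bA_{2n+1}$. Write the roots
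of $\bA_{2n+1}$ as the differences of the symbols
$a_0,\dots,a_n,b_0,\dots,b_n$, the two components being $\{a_i-a_j\}$ and
$\{b_i-b_j\}$. After renumbering, $\theta$ acts on $\bA_{2n+1}$ as $\pm t$,
where $t$ interchanges $a_i$ and~$b_i$ for all~$i$.

The real roots in $\bA_{2n+1}$ are $\pm(a_i-b_i)$. They define $n+1$ pairwise
orthogonal mirrors of~$W$, all of which cut $R^\perp$ along the same
hyperplane. A path in $R^\perp$ that crosses this wall therefore crosses all
$n+1$ mirrors at once. None of the $n+1$ reflections preserves~$R$, but their
product~$t$ does, and it is the element $w$ of Lemma~\ref{lem.key} for two
nearby periods on the opposite sides of the wall. As a product of reflections
in roots, it is defined on the whole lattice~$\bL$ from the outset.

\end{document}
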